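\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title[Square functions with measurable kernels]{Square functions with measurable kernels and the geometry of general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a power bounded measure of order $m$ on $\R^n$. We ask what the boundedness of one vertical square function says about $\mu$, when the kernel is $t^{-m-1}(x-y)a_t(x,y)$ and the coefficient $a_t$ is only measurable, symmetric, elliptic and of finite range.

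First, for $m\le 3$ and in every codimension, we show that any such square function controls the Wolff energy of $\mu$, or the Jones--Wolff energy if $m$ is an integer. Its boundedness therefore implies that of all smooth odd singular integrals of convolution type, and it forces the part of $\mu$ with positive upper density to be rectifiable. The theorems of Mayboroda--Volberg and Jaye--Nazarov--Tolsa give this for radial convolution kernels. Our proof uses optimal transport.

Second, we show that these conclusions are false for every $m>6$, even with Lipschitz kernels. For non-integer $m$ we find the exact range: they hold if and only if $m\le\frac34(\lfloor m\rfloor+2)$. Only the orders $m=4,5,6$ remain undecided. For Ahlfors regular measures there is no restriction on $m$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $0<m<n$, and let $\mu$ be a Borel measure on $\R^n$, not necessarily doubling, such that
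\begin{equation}\label{power}
\Theta(x,r):=\frac{\mu(B(x,r))}{r^m}\lesssim 1,\qquad x\in\R^n,\ r>0.
\end{equation}
We study the vertical square function
\[
Vf(x)=\Big(\int_0^\infty|\theta_tf(x)|^2\,\frac{dt}{t}\Big)^{1/2},\qquad \theta_tf(x)=\int s_t(x,y)f(y)\,d\mu(y).
\]
The $Tb$ theorems of Martikainen--Mourgoglou \cite{MM} and Martikainen--Mourgoglou--Orponen \cite{MMO} reduce the $L^2(\mu)$ boundedness of $V$ to testing conditions. They need no convolution structure and no regularity of $s_t$ in $x$. Our subject is the inverse problem, which goes back to David and Semmes \cite{DS}: if $V$ is bounded, what does $\mu$ look like? We treat it for kernels with no regularity in either variable.

Some non-degeneracy is of course needed. We call $V$ \textbf{elliptic} if
\[
s_t(x,y)=\frac{x-y}{t^{m+1}}\,a_t(x,y),
\]
where $a_t(x,y)=a_t(y,x)$ is a Borel function of $(t,x,y)$ and, for some $\Lambda\ge1$,
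\begin{equation}\label{elliptic}
1_{\{t/2<|x-y|<t\}}\le a_t(x,y)\le\Lambda\,1_{\{|x-y|<\Lambda t\}}.
\end{equation}
The coefficients at different scales need not be related. For example, $\theta_t$ may be the difference of the truncations at $t/2$ and $t$ of the singular integral with kernel $a(x,y)(x-y)/|x-y|^{m+1}$, where $a\ge1$ is any bounded symmetric Borel function. In general, $\theta_t1$ is the normalised drift of a jump process which is reversible with respect to $\mu$ and has steps of size about $t$.

The geometry of $\mu$ is measured by the following energy. Put
\[
\beta(x,r)^2=\inf_L\frac1{r^m}\int_{B(x,r)}\Big(\frac{\dist(y,L)}{r}\Big)^2d\mu(y),\qquad J(x,r)=\beta(x,r)^2\Theta(x,r),
\]
where $L$ runs over the affine planes of dimension $\lfloor m\rfloor$, and define
\[
\cE(\mu)=\iint_0^\infty\Theta(x,r)^2\,\frac{dr}{r}\,d\mu(x)\ \text{ if } m\notin\Z,\qquad
\cE(\mu)=\iint_0^\infty J(x,r)\,\frac{dr}{r}\,d\mu(x)\ \text{ if } m\in\Z.
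\]
These are the Wolff and Jones--Wolff energies. Our first theorem concerns the orders
\begin{equation}\label{range}
m\in\big(0,\tfrac{15}4\big]\cup\big(4,\tfrac92\big]\cup\big(5,\tfrac{21}4\big].
\end{equation}

\begin{thm}\label{main}
Let $m$ satisfy \eqref{range}, let $n>m$, and let $\mu$ be a compactly supported measure on $\R^n$ satisfying \eqref{power}. For every elliptic square function,
\begin{equation}\label{mainineq}
\cE(\mu)\lesssim\|V1\|_{L^2(\mu)}^2+\mu(\R^n).
\end{equation}
The constant depends only on $n$, $m$, $\Lambda$ and the constant in \eqref{power}.

If also $\Theta(x,r)\gtrsim1$ for $x\in\spt\mu$ and $r\le\diam\spt\mu$, then \eqref{mainineq} holds for all $0<m<n$, with a constant depending on this lower bound too.
\end{thm}

Jaye, Nazarov and Tolsa \cite{JNT} proved that the energy is controlled by the square function with $a_t(x,y)=\varphi(|x-y|/t)$, where $\varphi$ is a smooth bump. Their theorem holds for all $m$. By \cite[Theorem 1.3]{JNT}, which also uses \cite{MPV} and \cite{G}, the boundedness of this particular operator is equivalent to each of the conditions (ii) and (iii) below. Applying Theorem \ref{main} to the measures $\mu|_Q$, we see that any elliptic operator can replace it as a sufficient test.

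\begin{cor}\label{equiv}
Assume \eqref{power} and \eqref{range}. The following are equivalent.
\begin{itemize}
\item[(i)] Some elliptic square function is bounded on $L^2(\mu)$.
\item[(ii)] $\cE(\mu|_Q)\lesssim\mu(Q)$ for every cube $Q$.
\item[(iii)] Every $m$-dimensional Calder\'on--Zygmund operator with a smooth odd convolution kernel is bounded on $L^2(\mu)$.
\end{itemize}
\end{cor}

Write $\Theta^*(x)=\limsup_{r\to0}\Theta(x,r)$. For $m\in\Z$, Azzam and Tolsa \cite[Theorem 1.1]{AT} showed that a finite measure is $m$-rectifiable if $0<\Theta^*(x)<\infty$ and $\int_0^1J(x,r)\,dr/r<\infty$ almost everywhere. This gives a second consequence, which for the square function of the Riesz transform is due to Mayboroda and Volberg \cite{MV1,MV2}.

\begin{cor}\label{rect}
Let $\mu$ have compact support, assume \eqref{power} and \eqref{range}, and suppose that $V1\in L^2(\mu)$ for some elliptic $V$. If $m\notin\Z$, then $\Theta^*=0$ $\mu$-almost everywhere. If $m\in\Z$, then the restriction of $\mu$ to $\{\Theta^*>0\}$ is $m$-rectifiable.
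\end{cor}

The range \eqref{range} looks like an artefact, since nothing of the kind occurs for radial kernels. Our second theorem shows that it is real.

\begin{thm}\label{example}
Let $m>\frac34(\lfloor m\rfloor+2)$ and $n=\lfloor m\rfloor+1$. There are a compactly supported probability measure $\mu$ on $\R^n$ satisfying \eqref{power} and an elliptic square function $V$ such that:
\begin{itemize}
\item[(i)] $s_t$ is Lipschitz in $(x,y)$ with constant $\lesssim t^{-m-1}$;
\item[(ii)] $V1\in L^\infty(\mu)$, and $V$ is bounded on $L^2(\mu)$;
\item[(iii)] $\Theta^*\sim1$ $\mu$-almost everywhere and $\cE(\mu)=\infty$. If $m\in\Z$, then $\mu$ is purely $m$-unrectifiable.
\end{itemize}
\end{thm}

In particular, there is a purely unrectifiable set of finite $\mathcal H^7$ measure in $\R^8$ which carries a bounded elliptic square function. By the last part of Theorem \ref{main}, the phenomenon belongs entirely to the non-homogeneous setting.

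The two theorems cover every $m>0$ except $4$, $5$ and $6$, which we have not been able to decide. They concern square functions only. We do not address the problem of deducing the energy condition from the boundedness of the Riesz transform itself. That is known for $m\le1$ and $m\ge n-1$ \cite{MPV,AT,JNRT,DT}, and has recently been obtained for Ahlfors regular measures of integer dimension in every codimension \cite{OAI}. A different square function, taken off the support of $\mu$, is studied without Ahlfors regularity in \cite{JW}.

Let us describe the method and its sources. The proof in \cite{JNT} rests on a formula of Mattila and Preiss \cite{MP}, which comes from the Taylor expansion of the kernel and is not available here. We use instead that $\theta_t1\,d\mu$ is the divergence of a positive semidefinite tensor. Testing against the gradient of a Brenier potential gives a Sobolev inequality at each single scale. This is a discrete relative of Serre's inequality \cite{Se}, and we follow the idea of his proof. Divergence constraints were used to prove rectifiability in \cite{DDG}. Our Lemma \ref{flux} plays the role of the Fabes--Stroock self-improvement \cite{FS}, and the selection of dominant scales in Lemma \ref{packing} is borrowed from \cite{JNRT,JNT}. The weight behind Theorem \ref{example} is an adjoint solution for the radial operators of Gilbarg and Serrin \cite{GiS}.

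\section{A Sobolev inequality at a single scale}

\subsection{Notation}
Balls are open, and a \emph{scale} is an integer power of $2$. We set
\[
k=\lfloor m\rfloor+1\le n,\qquad E(r,U)=\int_U\Theta(x,r)\,d\mu(x),
\]
and $k'$ is the exponent conjugate to $k$. Note that $J\le\Theta^2$. Dilating space and multiplying $\mu$ by a constant preserves the class of elliptic kernels, and we use this freely in local estimates.

An $r$-net of a bounded set $U$ is a maximal $r$-separated subset $\{x_i\}$ of $U$. With an $r$-separated set we always associate
\[
B_i=B(x_i,2r),\qquad\mu_i=\mu(B_i),\qquad G_i=\frac1{r^2}\iint_{B_i\times B_i}(x-y)\otimes(x-y)\,d\mu(x)\,d\mu(y),
\]
and the eigenvalues $\lambda_1^i\ge\dots\ge\lambda_n^i\ge0$ of $G_i$. The balls $B_i$ have bounded overlap. Cutting them into boundedly many pieces of diameter less than $r$, we see that for a net of $U$
\begin{equation}\label{net}
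r^mE(r,U)\le\sum_i\mu_i^2\lesssim r^mE\Big(r,\bigcup_iB_i\Big),\qquad
\sum_i\mu_i^3\lesssim r^{2m}\int_{\bigcup B_i}\Theta(x,r)^2\,d\mu(x).
\end{equation}
By least squares,
\begin{equation}\label{ls}
\lambda_l^i+\dots+\lambda_n^i=2\mu_i\inf_{\dim L=l-1}\int_{B_i}\Big(\frac{\dist(y,L)}r\Big)^2d\mu(y).
\end{equation}

\begin{lem}\label{thin}
If $0<\delta<1$ and $\lambda_l^i<\delta^2\mu_i^2$, then $\mu_i^2\lesssim\delta^{m+1-l}r^mE(\delta r,B_i)$.
\end{lem}
\begin{proof}
By \eqref{ls}, half of the mass of $B_i$ lies within $C\delta r$ of a plane of dimension $l-1$. This part of $B_i$ is a disjoint union of $\lesssim\delta^{1-l}$ sets $P$ of diameter less than $\delta r$. Hence $\mu_i^2\lesssim\delta^{1-l}\sum_P\mu(P)^2\le\delta^{1-l}(\delta r)^mE(\delta r,B_i)$.
\end{proof}

\subsection{Testing with monotone vector fields}
Let $\kappa$ be the smallest scale with $\kappa\ge16\Lambda$. For $x\ne y$ put
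\[
K_r(x,y)=\int_0^{10r}a_t(x,y)\,\frac{dt}t,
\]
and let $K_r(x,x)=0$. By \eqref{elliptic}, this symmetric kernel satisfies
\[
K_r\gtrsim1\ \text{ if }0<|x-y|\le5r,\qquad K_r=0\ \text{ if }|x-y|\ge\kappa r,\qquad 0\le|x-y|K_r\lesssim r.
\]
Define
\[
b_r(x)=\frac1{r^{m+1}}\int(x-y)K_r(x,y)\,d\mu(y)=\int_0^{10r}\Big(\frac tr\Big)^{m+1}\theta_t1(x)\,\frac{dt}t.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{drift}
\sum_{r\text{ scale}}|b_r(x)|^2\lesssim V1(x)^2,
\end{equation}
and by symmetry, for bounded compactly supported vector fields $\phi$,
\begin{equation}\label{weak}
\iint K_r(x,y)\,(x-y)\cdot(\phi(x)-\phi(y))\,d\mu(x)\,d\mu(y)=2r^{m+1}\int b_r\cdot\phi\,d\mu.
\end{equation}
Nothing else about $V$ is used in the proof of Theorem \ref{main}.

A vector field $F$ is monotone if $(x-y)\cdot(F(x)-F(y))\ge0$ for all $x,y$. Gradients of convex functions are monotone.

\begin{lem}\label{monotone}
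Let $F$ be continuous and monotone with $|F|\le1$, and let $B$ be a ball of radius $\rho\ge\kappa r$. Then
\[
\frac1{r^{m+1}}\iint_{B\times B}K_r(x,y)\,(x-y)\cdot(F(x)-F(y))\,d\mu\,d\mu\lesssim\frac r\rho E(r,3B)+\int_{3B}|b_r|\,d\mu.
\]
\end{lem}
\begin{proof}
Use \eqref{weak} with $\phi=\eta F$, where $1_B\le\eta\le1_{2B}$ and $|\nabla\eta|\lesssim1/\rho$. Write
\[
\phi(x)-\phi(y)=\frac{\eta(x)+\eta(y)}2\,(F(x)-F(y))+(\eta(x)-\eta(y))\,\frac{F(x)+F(y)}2.
\]
The first term gives a non-negative integrand, which is the desired one on $B\times B$. The second gives an integrand which is $O(r^2/\rho)$ and vanishes unless $x,y\in3B$ and $|x-y|<\kappa r$. Cutting $3B$ by a grid of cubes of diameter $r/2$ shows that these pairs have $\mu\times\mu$ measure $\lesssim r^mE(r,3B)$.
\end{proof}

\subsection{The Sobolev inequality}

\begin{lem}\label{sobolev}
Let $B$ be a ball of radius $\rho\ge\kappa r$, and let $\{x_i\}\subset\frac12B$ be $r$-separated. Then
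\[
r^{-m}\|(\lambda_k^i)_i\|_{\ell^{k'}}\lesssim\frac r\rho E(r,3B)+\int_{3B}|b_r|\,d\mu.
\]
\end{lem}
\begin{proof}
Let $r=1$. We have $G_i\ge\lambda_k^iP_i$ for an orthogonal projection $P_i$ of rank $k$. By the Cauchy--Binet formula, some coordinate projection $\pi\colon\R^n\to\R^k$ has $\det(\pi P_i\pi^*)\ge\binom nk^{-1}$. The eigenvalues of $\pi P_i\pi^*$ are at most $1$, so
\begin{equation}\label{coord}
\pi G_i\pi^*\gtrsim\lambda_k^i\,I.
\end{equation}
Splitting the indices into $\binom nk$ groups, we may assume that $\pi$ does not depend on $i$. Put $u_i=\pi x_i$.

Fix $w_i\ge0$ with $\sum w_i^k=1$, and let $D\subset\R^k$ be the ball of unit volume centred at $0$. By Brenier's theorem \cite{B}, there is a convex function $\varphi$ whose gradient pushes Lebesgue measure on $D$ to $\sum w_i^k\delta_{u_i}$. The convex function
\[
\Psi(u)=\sup_{p\in D}\,(p\cdot u-\varphi(p))
\]
has Lipschitz constant $\lesssim1$. Its subdifferential at $u_i$ has volume at least $w_i^k$, so it contains two points $p,p'$ with $|p-p'|\gtrsim w_i$. Now
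\[
\Psi(u_i+v)+\Psi(u_i-v)-2\Psi(u_i)\ge|(p-p')\cdot v|.
\]
The mean of $\Psi$ over $\partial B(u_i,t)$ is a convex function of $t$, so it has derivative $\gtrsim w_i$ for almost every $t\in(1,2)$. By the divergence theorem, the positive semidefinite matrix $H_i=D^2\Psi(B(u_i,2))$ satisfies $\operatorname{tr}H_i\gtrsim w_i$.

Let $\widetilde\Psi$ be the convolution of $\Psi$ with a smooth compactly supported probability density which is $\gtrsim1$ on $B(0,4)$. Then $D^2\widetilde\Psi\gtrsim H_i$ on $B(u_i,2)$. The field $F=\nabla(\widetilde\Psi\circ\pi)$ is monotone, $|F|\lesssim1$, and by \eqref{coord}
\[
\iint_{B_i\times B_i}K_1(x,y)\,(x-y)\cdot(F(x)-F(y))\,d\mu\,d\mu\gtrsim\operatorname{tr}(H_i\,\pi G_i\pi^*)\gtrsim w_i\lambda_k^i.
\]
Sum over $i$, apply Lemma \ref{monotone}, and take the supremum over $(w_i)$.
\end{proof}

\subsection{Growth of the flux}
The next lemma is needed only for $m\ge3$. Fix a point, which we take to be $0$, and put
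\[
e(s,\rho)=\rho^{-1}E(s,B(0,\rho)).
\]

\begin{lem}\label{flux}
Let $m>1$. There is a scale $D_0=D_0(n,m,\Lambda)>1$ with the following property. If $s,\rho$ are scales with $\rho\ge\kappa s$ and
\[
\frac1s\int_{B(0,D_0\rho)}|b_s|\,d\mu<\frac{e(s,\rho)}{D_0},
\]
then $e(s',\rho')\ge2e(s,\rho)$ for some scales $s'\in[s/D_0,s]$ and $\rho'\in[\rho,D_0\rho]$.
\end{lem}
\begin{proof}
Let $s=1$, write $e=e(1,\rho)$, and suppose that $e(s',\rho')<2e$ for all the scales in question. The constants below do not depend on $D_0$, which is large.

Suppose that $\rho\le\rho'\le D_0\rho/2$ and that $U\subset B(0,\rho')$ satisfies $E(1,U)\ge c\rho'e$. For a $1$-net of $U$ and a scale $\delta\in[1/D_0,1)$, Lemma \ref{thin} and \eqref{net} give
\[
c\rho'e\le\sum_i\mu_i^2\lesssim\delta^{-2}\sum_i\lambda_2^i+\delta^{m-1}\rho'e.
\]
Choosing $\delta$ small in terms of $c$, and using \eqref{net} again, we get
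\begin{equation}\label{two}
\sum_i\lambda_2^i\gtrsim_c\rho'e,\qquad\sum_i\mu_i^2\lesssim\rho'e.
\end{equation}

We test with $F(x)=x/\sqrt{\rho^2+|x|^2}$, the gradient of a convex function. On $B(0,2\rho)$ we have $DF\gtrsim\rho^{-1}I$. By \eqref{two} with $U=B(0,\rho)$, the left side in Lemma \ref{monotone} is $\gtrsim e$ for any ball containing $B(0,2\rho)$. That lemma now shows that
\[
c_1\rho'e\le E(1,B(0,\rho'))\le2\rho'e,\qquad8\rho\le\rho'\le D_0\rho.
\]
So there is a fixed scale $A_0$ such that the annulus $U=B(0,\rho')\setminus B(0,\rho'/A_0)$ has $E(1,U)\ge c_1\rho'e/2$ whenever $8A_0\rho\le\rho'\le D_0\rho/8$.

Take a $1$-net of such an annulus, and let $\pi_x$ be the projection onto $x^\perp$. For $x\in B_i$ and $|v|\le4$,
\[
\rho'\,v\cdot DF(x)v\gtrsim|\pi_xv|^2\ge\tfrac12|\pi_{x_i}v|^2-C(\rho')^{-2}.
\]
Also $\operatorname{tr}(\pi_{x_i}G_i)\ge\lambda_2^i$. By \eqref{two}, the sets $B_i\times B_i$ together contribute $\gtrsim e$ to the left side in Lemma \ref{monotone}, once $\rho'$ exceeds a fixed constant. There are $\gtrsim\log D_0$ well separated annuli of this kind. Lemma \ref{monotone} for $B(0,D_0\rho/4)$ therefore gives $e\log D_0\lesssim e$, which is false for large $D_0$.
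\end{proof}

\section{The main local estimate}

The restriction on $m$ enters only through the following proposition.

\begin{prop}\label{local}
Assume \eqref{range}. There are $c>0$ and an integer $N_0\ge1$, depending only on $n,m,\Lambda$, such that the following holds. Let $r\le R$ be scales, let $T=R/r$, and let $B$ be a ball of radius $R$. Put
\[
Z=\max_s\int_{2B}\Theta(x,s)^2\,d\mu(x),\qquad Y=\max_s\int_{2B}|b_s|^2\,d\mu,
\]
where $s$ runs over the scales in $[rT^{-N_0},R]$. Then
\[
\int_BJ(x,r)\,d\mu(x)\le CT^{-c}Z+C_TY.
\]
For measures as in the last part of Theorem \ref{main}, this holds for all $m$, provided that $B$ is centred on $\spt\mu$ and $R\le\diam\spt\mu$.
\end{prop}

\subsection{Reductions}
We normalise $r=1$, $R=T$ and $Z=1$. The left side is at most $Z$. Hence we may assume that $T$ is large, and that $Y$ is so small in terms of $T$ that
\begin{equation}\label{small}
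\int_{2B}|b_s|\,d\mu\le T^{-N_0-3}\qquad\text{for all scales }s\in[T^{-N_0},T].
\end{equation}
Here we also used the first of the following bounds. If $U\subset2B$ has diameter $\lesssim\rho$, where $1\le\rho\le T$, then
\begin{equation}\label{basic}
\mu(U)\lesssim\rho^{2m/3},\qquad E(s,U)\lesssim\rho^{m/3}\quad\text{for all scales }s\in[T^{-N_0},T].
\end{equation}
Indeed, $\mu(U)^3\lesssim\rho^{2m}Z$, as one sees by cutting $U$ into boundedly many pieces of diameter less than $\rho/2$. The second bound follows from the first by Cauchy--Schwarz.

Let $\{x_i\}$ be a $1$-net of $B$. By \eqref{ls} and H\"older's inequality,
\begin{equation}\label{holder}
\int_BJ(x,1)\,d\mu(x)\lesssim\sum_i\mu_i\lambda_k^i\le\|(\mu_i)\|_{\ell^k}\|(\lambda_k^i)\|_{\ell^{k'}}.
\end{equation}
Moreover, $\|(\mu_i)\|_{\ell^1}\lesssim T^{2m/3}$ and $\|(\mu_i)\|_{\ell^3}\lesssim1$.

\subsection{The case $m<3$ and the regular case}
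Cover $B$ by boundedly many balls of radius $T/8$ centred in $B$. Lemma \ref{sobolev}, \eqref{small} and \eqref{basic} give $\|(\lambda_k^i)\|_{\ell^{k'}}\lesssim T^{m/3-1}$. If $m<3$, then $k\le3$, and interpolation between $\ell^1$ and $\ell^3$ gives
\[
\|(\mu_i)\|_{\ell^k}\lesssim T^{m/k-m/3}.
\]
For regular measures our normalisation gives $\mu_i\lesssim T^{-m/3}$, so the same bound holds for $k>3$ by interpolation between $\ell^3$ and $\ell^\infty$. In both cases \eqref{holder} is $\lesssim T^{m/k-1}$, and $m<k$.

\subsection{The case $m\ge3$}
Now $k\ge4$. We first show that, for every small $\eps>0$ and large $T$,
\begin{equation}\label{upper}
E(s,B(y,\rho))\lesssim_\eps T^{C\eps}\rho
\end{equation}
for $y\in B$ and all scales $T^{-1}\le s\le1\le\rho\le T^{1-\eps}$. Here $C$ depends only on $m$. For $m=3$ this is contained in \eqref{basic}. So let $m\notin\Z$, in which case \eqref{range} says that $4m/3\le k+1$.

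\subsubsection{A three-scale inequality}
Let $\delta<1$, $\Gamma\ge\kappa$ and $s$ be scales. Let $U$ be a ball and $U^+$ its $4\Gamma s$-neighbourhood. We claim that
\begin{equation}\label{three}
\begin{split}
E(s,U)\le{}&C\delta^{m+1-k}E(\delta s,U^+)+\tfrac14E(s,U^+)\\
&+C_\delta\Gamma^{m-k}E(\Gamma s,U^+)+C\Gamma\int_{U^+}|b_s|\,d\mu.
\end{split}
\end{equation}
In this paragraph only, $\{x_i\}$ is an $s$-net of $U$, and we estimate $s^{-m}\sum\mu_i^2$. By Lemma \ref{thin}, the indices with $\lambda_k^i<\delta^2\mu_i^2$ give the first term. Group the other indices according to a grid of cubes of diameter $\Gamma s/4$. In each group, H\"older's and Young's inequalities give, for any $\tau>0$,
\[
\sum\mu_i^2\le\Big(\sum\mu_i\Big)^{\frac2{k+1}}\|(\mu_i^2)\|_{\ell^{k'}}^{\frac k{k+1}}
\le\tau\Gamma\delta^{-2}\|(\lambda_k^i)\|_{\ell^{k'}}+(\tau\Gamma)^{-k}\Big(\sum\mu_i\Big)^2.
\]
The union $P$ of the balls $B_i$ in the group has diameter less than $\Gamma s$, so $(\sum\mu_i)^2\lesssim(\Gamma s)^mE(\Gamma s,P)$. Apply Lemma \ref{sobolev} with $\rho=\Gamma s$, sum over the groups, and let $\tau$ be a small multiple of $\delta^2$. This proves \eqref{three}.

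\subsubsection{Proof of \eqref{upper}}
Put $\sigma_1=(k-1-m)/2<0$ and $\sigma_2=k-m-\eps>0$. Choose first $\delta$ and then $\Gamma$ so that
\[
C\delta^{m+1-k+\sigma_1}\le\tfrac14,\qquad C_\delta\Gamma^{m-k+\sigma_2}\le\tfrac14.
\]
Let $s_0=T^{-N_0}$ and
\[
h(s)=(\rho T^\eps)^{m/3}\big[(s/s_0)^{\sigma_1}+(s/\rho)^{\sigma_2}\big].
\]
If $E(\cdot,U^+)$ is replaced by $h$, then the first three terms on the right of \eqref{three} add up to at most $\frac34h(s)$. For integers $0\le l\le T^\eps/5$ define
\[
u_l=\max_{s_0\le s\le\rho}\frac{E(s,B(y,(1+4l)\rho))}{h(s)}.
\]
All these balls lie in $B(y,\rho T^\eps)\subset2B$. By \eqref{basic}, the quotient is $\lesssim_\eps1$ when $s<s_0/\delta$ or $s>\rho/\Gamma$, and it is $\lesssim T^{N_0+1}$ for all $s$. For the remaining scales we use \eqref{three} and \eqref{small}. The result is $u_l\le\frac34u_{l+1}+C_\eps$, and iteration gives $u_0\lesssim_\eps1$.

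Fix $N_0$ so that $(N_0-1)|\sigma_1|\ge m/3$. For $T^{-1}\le s\le1$ we obtain
\[
\rho^{-1}E(s,B(y,\rho))\lesssim_\eps1+T^{\eps m/3}\rho^{4m/3-k-1+\eps}.
\]
Since $4m/3\le k+1$, this is \eqref{upper}.

\subsubsection{End of the proof of Proposition \ref{local}}
Return to the $1$-net of $B$. Cover $B$ by $\lesssim T^{n\eps}$ balls centred in $B$ whose common radius is a scale between $T^{1-\eps}/16$ and $T^{1-\eps}/8$. Lemma \ref{sobolev}, \eqref{small} and \eqref{upper} give $\|(\lambda_k^i)\|_{\ell^{k'}}\lesssim_\eps T^{C\eps}$, with $C=C(n,m)$.

Next suppose that $\mu_i^2\ge1/T$, and consider the flux centred at $x_i$. We have $e(1,\kappa)\gtrsim\mu_i^2$. Starting from this pair of scales, apply Lemma \ref{flux} $l$ times, where $l$ is the largest integer with $D_0^l\le T^{1/2}$. The flux increases at every step, so \eqref{small} guarantees the hypothesis of the lemma each time. Comparing the final value with \eqref{upper}, we get $2^l\mu_i^2\lesssim_\eps T^{C\eps}$.

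Thus $\max_i\mu_i\lesssim_\eps T^{-c_2}$ for all small $\eps$, where $c_2>0$ depends only on $D_0$. Interpolating between $\ell^3$ and $\ell^\infty$, we find that \eqref{holder} is
\[
\lesssim_\eps T^{-c_2(1-3/k)+C\eps}.
\]
It remains to fix a small $\eps$. \qed

\section{The Wolff energy: Theorem \ref{main} for $m\notin\Z$}

In this section and the next, $\mu$ has compact support, $\Theta\le1$ and $\|\mu\|=\mu(\R^n)$. Nets are chosen in $\spt\mu$. Put $W_r=\int\Theta(x,r)^2\,d\mu$ and $J_r=\int J(x,r)\,d\mu$. Then
\begin{equation}\label{trivial}
J_r\le W_r\le\|\mu\|\min\{1,(\diam\spt\mu/r)^{2m}\}.
\end{equation}
Proposition \ref{local} will be used with finitely many values of $T$, independent of $\mu$. By \eqref{trivial}, the scales $r$ with $Tr>\diam\spt\mu$ contribute $\lesssim\|\mu\|$ in total. The proviso for regular measures is therefore harmless, and we do not mention it again.

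Let $m\notin\Z$. For scales $r$ and $\delta<1$ we have
\begin{equation}\label{cubic}
W_r\lesssim\delta^{-2}J_{4r}+\delta^{2(m+1-k)}W_{\delta r}.
\end{equation}
To see this, take an $r$-net of $\spt\mu$, so that $W_r\le r^{-2m}\sum\mu_i^3$. If $\lambda_k^i\ge\delta^2\mu_i^2$, then \eqref{ls} gives $J(x,4r)\gtrsim\delta^2r^{-2m}\mu_i^2$ for $x\in B_i$. Otherwise, Lemma \ref{thin} and Cauchy--Schwarz give
\[
r^{-2m}\mu_i^3\lesssim\delta^{2(m+1-k)}\int_{B_i}\Theta(x,\delta r)^2\,d\mu(x).
\]
Summing over $i$ proves \eqref{cubic}.

Fix a small scale $r_*$, and let $\Sigma=\sum_{r\ge r_*}W_r$. This sum is finite by \eqref{trivial}, and each additional scale would add at most $\|\mu\|$. Sum Proposition \ref{local} over a net of balls and over $r\ge r_*$. Together with \eqref{drift} and \eqref{cubic}, this gives
\[
\Sigma\le C\big(\delta^{2(m+1-k)}+\delta^{-2}T^{-c}\log T\big)\Sigma+C_{\delta,T}\big(\|V1\|_{L^2(\mu)}^2+\|\mu\|\big).
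\]
As $m+1-k>0$, we can choose $\delta$ and then $T$ so that the first term is at most $\Sigma/2$. Letting $r_*\to0$ proves \eqref{mainineq}.

\section{The Jones--Wolff energy: Theorem \ref{main} for $m\in\Z$}

For integer $m$ the sum of the $W_r$ may well diverge, and we cannot absorb it. We will use Proposition \ref{local} only where $\mu$ is far from a flat measure. Near flat measures we use an excess decay estimate.

\subsection{Good and bad scales}
Let $A$ be a large scale, and let $\eps>0$ be small in terms of $A$. We call $(x,r)$ \emph{good} if there are an $m$-plane $L\ni x$ and a number $\vartheta>0$ such that
\[
\Big|\int f\,d\mu-\vartheta\int_Lf\,d\mathcal H^m\Big|\le\eps\vartheta r^m
\]
for every $r^{-1}$-Lipschitz function $f$ supported in $B(x,4r)$. Otherwise $(x,r)$ is \emph{bad}. Put $r_j=A^{-j}$, $\Theta_j(x)=\Theta(x,r_j)$ and $\cB_j=\{x:(x,r_j)\text{ is bad}\}$. For small $\eps$,
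\begin{equation}\label{slow}
\Theta_{j+1}(x)\le2\Theta_j(x),\qquad x\notin\cB_j.
\end{equation}
Fix a large $j_*$, and define the finite quantities
\[
\cJ=\sum_{j\le j_*}\int J(x,r_j)\,d\mu,\qquad\cN=\sum_{j\le j_*}\int_{\cB_j}\Theta_j^2\,d\mu.
\]
Since
\begin{equation}\label{mono}
J(x,r)\le(R/r)^{2m+2}J(x,R),\qquad r\le R,
\end{equation}
it is enough to bound $\cJ$ by the right side of \eqref{mainineq}, uniformly in $j_*$.

\subsection{Excess decay at good scales}

\begin{lem}\label{decay}
Let $A$ be large and $\eps$ small in terms of $A$. Suppose that $R$ is a scale, $(z,R)$ is good and $|x_0-z|<R/100$. Then, with $B=B(x_0,R/20)$,
\[
\int_BJ(y,R/A)\,d\mu(y)\le\frac C{\log A}\int_BJ(y,R)\,d\mu(y)+C_A\int_{40B}|b_{R/A}|^2\,d\mu.
\]
\end{lem}
\begin{proof}
Normalise $z=0$, $R=A$ and $\vartheta=1$, and write $K=K_1$ and $b=b_1$. The symbol $o(1)$ denotes quantities which tend to $0$ with $\eps$, for fixed $A$. Choose an $m$-plane $L'$ minimising
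\[
H=A^{-2}\int_{B(0,3A/4)}\dist(x,L')^2\,d\mu(x).
\]
We have $\mu(B)\gtrsim A^m$, and $B(y,A)\supset B(0,3A/4)$ for $y\in B$. Hence $H\lesssim\int_BJ(y,A)\,d\mu$. Put $H'=H+A^2\int_{B(0,A)}|b|^2\,d\mu$.

Goodness implies that $H=o(1)$ and that $L'$ is $o(1)$-close to $L$ in $B(0,4A)$. After a rigid motion which moves $z$ by $o(1)$, we may assume that $L'=\R^m\times\{0\}$. Write $x=(x',h(x))$. Inside $B(0,A)$ we have $\mu(B(x,\kappa))\lesssim1$ for all $x$, $\mu(B(u,1/2))\gtrsim1$ for $u\in L'$, and $\mu\{|h|>1/2\}=o(1)$.

\emph{A Caccioppoli inequality.} Let $w(x)=\int K(x,y)|x-y|^2\,d\mu(y)$, so that $w\lesssim1$ in $B(0,A)$. If $\alpha$ is affine with $|\nabla\alpha|\lesssim1$, and $B'$ is a ball of radius $\rho\ge\kappa$, then
\begin{equation}\label{cacc}
\iint_{B'\times B'}K|\alpha(x)-\alpha(y)|^2\,d\mu\,d\mu\lesssim\rho^{-2}\int_{3B'}|\alpha|^2w\,d\mu+\int_{3B'}|\alpha||b|\,d\mu.
\end{equation}
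It suffices to check this for scalar $\alpha$. Use \eqref{weak} with $\phi=\eta^2\alpha\nabla\alpha$, where $\eta$ is a cutoff between $B'$ and $2B'$. The factor multiplying $K$ is
\[
(\eta(x)\alpha(x)-\eta(y)\alpha(y))^2-\alpha(x)\alpha(y)(\eta(x)-\eta(y))^2,
\]
and \eqref{cacc} follows. Taking $\alpha=h$ gives
\[
\iint_{B(0,A/5)\times B(0,A/5)}K|h(x)-h(y)|^2\,d\mu\,d\mu\lesssim H'.
\]

\emph{Affine approximation at an intermediate scale.} Take a smooth $\varphi$ with $1_{B(0,1/2)}\le\varphi\le1_{B(0,1)}$. For $u\in D:=L'\cap B(0,A/6)$, let $g(u)$ be the mean of $h$ with respect to $\varphi(x-u)\,d\mu(x)$. Then $|g|=o(1)$ and
\[
|\nabla g(u)|^2+\int_{B(u,2)}|h-g(u)|^2\,d\mu\lesssim\iint_{B(u,2)\times B(u,2)}|h(x)-h(y)|^2\,d\mu\,d\mu.
\]
The integral of the right side over $u\in D$ is $\lesssim H'$.

Extend $g$ to $\R^m$ with $\|\nabla g\|_2^2\lesssim H'$. For each scale $\rho\in[A^{1/3},A^{2/3}]$, take a $\rho$-net $\{u_l\}$ of $\frac12D$. Let $D_l=L'\cap B(u_l,10\rho)\subset D$, and let $g_l$ be the best affine approximation of $g$ in $L^2(D_l)$. Dorronsoro's inequality \cite{Do} says that
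\[
\sum_\rho\sum_l\rho^{-2}\int_{D_l}|g-g_l|^2\lesssim\|\nabla g\|_2^2.
\]
We fix a scale $\rho$ for which the inner sum is $\lesssim H'/\log A$. By Poincar\'e's inequality, $\sum_l\rho^m|\nabla g_l|^2\lesssim H'$. Also $|g_l|+|\nabla g_l|=o(1)$ on $D_l$.

Put $\alpha_l(x)=h(x)-g_l(x')$ and $B_l'=B(u_l,3\rho)$. If $x\in3B_l'$ and $|h(x)|\le1$, then for all $u\in L'$ with $|u-x'|<1$,
\[
|\alpha_l(x)|\le|h(x)-g(u)|+|g(u)-g_l(u)|+|\nabla g_l|.
\]
Squaring, averaging in $u$ and integrating in $x$, we get
\[
\sum_l\rho^{-2}\int_{3B_l'\cap\{|h|\le1\}}|\alpha_l|^2\,d\mu\lesssim\Big(\rho^{-2}+\frac1{\log A}\Big)H'.
\]
If $x\in3B_l'$ and $|h(x)|>1$, then $|\alpha_l(x)|\le2|h(x)|$. Splitting the integral defining $w(x)$ according to whether $|h(y)|\le1/2$ gives
\[
|h(x)|^2w(x)\lesssim\int K(x,y)|h(x)-h(y)|^2\,d\mu(y)+o(1)|h(x)|^2.
\]
So these points contribute $\lesssim\rho^{-2}H'$ to $\sum_l\rho^{-2}\int_{3B'_l}|\alpha_l|^2w\,d\mu$. The same bounds on $\alpha_l$ show that $\sum_l\int_{3B_l'}|\alpha_l|^2\,d\mu\lesssim A^2H'$. Now \eqref{cacc} and Young's inequality yield
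\begin{equation}\label{gain}
\sum_l\iint_{B_l'\times B_l'}K|\alpha_l(x)-\alpha_l(y)|^2\,d\mu\,d\mu\le\frac{CH}{\log A}+C_A\int_{B(0,A)}|b|^2\,d\mu.
\end{equation}

\emph{Conclusion.} If $y\in B$ and $|h(y)|\le2$, then $B(y,1)\subset B_l'$ for some $l$. Using a level set of $\alpha_l$ as the competing plane, we have
\[
J(y,1)\le\iint_{B(y,1)\times B(y,1)}|\alpha_l(x)-\alpha_l(\tilde x)|^2\,d\mu(x)\,d\mu(\tilde x).
\]
The integral over these $y$ is therefore controlled by \eqref{gain}. The remaining points of $B$ have mass at most $A^2H$ and satisfy $J(y,1)\le\Theta(y,1)^2=o(1)$.
\end{proof}

\subsection{Packing of the bad scales}
The next lemma does not involve $V$, and the size of its constant will not matter. We use the Main Lemma of Girela-Sarri\'on \cite{G}. It states that, if $m\in\Z$, $\nu$ is a compactly supported measure satisfying \eqref{power}, and $\Omega$ is an odd $C^2$ kernel with $|\nabla^l\Omega(x)|\le|x|^{-m-l}$ for $l\le2$, then
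\begin{equation}\label{GS}
\|\Omega*\nu\|_{L^2(\nu)}^2\lesssim\cE(\nu)+\|\nu\|.
\end{equation}
We need this only for $\Omega\in C_c^\infty(\R^n)$.

\begin{lem}\label{packing}
If $A$ is large, then $\cN\le C_{A,\eps}(\cJ+\|\mu\|)$.
\end{lem}
\begin{proof}
\emph{Smooth square functions.} For odd $\psi\in C_c^\infty(\R^n)$ put $\psi_j=r_j^{-m}\psi(\cdot/r_j)$. We claim that
\begin{equation}\label{smooth}
\sum_{j\le j_*}\int|\psi_j*\mu|^2\,d\mu\lesssim_{A,\psi}\cJ+\|\mu\|.
\end{equation}
Let $r_*=r_{j_*}$, and let $\nu$ be the convolution of $\mu$ with normalised Lebesgue measure on $B(0,r_*)$. Then $\Theta_\nu(x,r)\lesssim\min\{1,(r/r_*)^{n-m}\}$. For $r\ge r_*$ and $|\tilde x-x|\le r_*$ we have $J_\nu(\tilde x,r)\lesssim J(x,3r)+(r_*/r)^2$. Hence $\cE(\nu)\lesssim_A\cJ+\|\mu\|$. Apply \eqref{GS} to finite sums $\sum\pm\psi_j$ and average over the signs. This proves \eqref{smooth} with $\nu$ in place of $\mu$ on the left. Finally, $|\psi_j*\nu(\tilde x)-\psi_j*\mu(x)|\lesssim r_*/r_j$, and \eqref{smooth} follows.

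\emph{Dominant scales.} Let $x\in\spt\mu$. Call $j$ dominant at $x$ if $\Theta_{j-i}(x)\le A^{i/2}\Theta_j(x)$ for all $i\ge0$. If $x\in\cB_j$, choose $j'\le j$ maximising $A^{j'/2}\Theta_{j'}(x)$. Then $j'$ is dominant at $x$, and $\Theta_j(x)^2\le A^{j'-j}\Theta_{j'}(x)^2$. Moreover $x\in\cB_{j'}$, by \eqref{slow} if $j'<j$. So we lose at most a factor $2$ by keeping only dominant pairs in $\cN$.

\emph{An alternative.} Fix odd functions $\psi^1,\psi^2,\ldots\in C_c^\infty(\R^n)$ such that every odd function in $C_c(\R^n)$ is a uniform limit of some of them with uniformly bounded supports. Let $g_{j,N}=\sum_{l\le N}|\psi_j^l*\mu|^2$. We claim that for every $i_0$ there is $N=N(n,m,A,\eps,i_0)$ with the following property. If $x\in\cB_j$, $j$ is dominant at $x$, and $B=B(x,r_j)$, then one of the following holds:
\begin{itemize}
\item[(a)] $\Theta_j(x)^2\le Ng_{j,N}(x)$;
\item[(b)] $\Theta_j(x)^2\mu(B)\le N\int_{NB}g_{j,N}\,d\mu$;
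\item[(c)] $\Theta_j(x)^2\mu(B)\le A^{-i}\int_{2B\cap\cB_{j+i}}\Theta_{j+i}^2\,d\mu$ for some $i_0\le i\le N$.
\end{itemize}

Suppose not. Then there are counterexamples $\mu_N$, normalised so that $x=0$, $j=0$ and $\mu_N(B)=1$. Dominance gives $\mu_N(B(0,R))\lesssim_AR^{m+1/2}$ for $R\ge1$. A subsequence converges weakly to a measure $\nu$ with the same growth and with $\nu(\overline B)\ge1$. Since (a) and (b) fail, every $\psi^l*\nu$ vanishes on $\{0\}\cup\spt\nu$. Thus $\nu$ is invariant under the reflections in all these points. Composing reflections, we see that $\nu$ is invariant under the closed group $G$ of translations generated by $2\spt\nu$. Of course $\spt\nu\subset\frac12G$.

The group $G$ is the sum of a subspace $G_0$ and a discrete subgroup of $G_0^\perp$. By the growth bound, $\dim G_0$ and the rank of this subgroup add up to at most $m$. If $\dim G_0=m$, then $\nu$ is a multiple of $\mathcal H^m|_{G_0}$. Then $(0,1)$ is good for $\mu_N$ when $N$ is large, a contradiction.

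So $d:=\dim G_0\le m-1$, and near some point of $\overline B$ the measure $\nu$ is a positive multiple $\vartheta$ of $\mathcal H^d$ on a $d$-plane. Let $U\subset2B$ be a small ball around this point. Take $i\ge i_0$ large, and then $N$ large. By weak convergence, for all $y\in U$ within $r_{i+1}/10$ of the plane,
\[
\mu_N(B(y,r_i))\sim\vartheta r_i^d,\qquad\mu_N(B(y,r_{i+1}))\sim\vartheta r_{i+1}^d,
\]
with constants depending only on $m$. These points violate the inequality in \eqref{slow}, so they belong to $\cB_i$. They satisfy $\Theta_i(y)\gtrsim\vartheta A^i$, and their $\mu_N$-mass is at least $\nu(U)/2$. Hence (c) holds when $i$ is large. This contradiction proves the claim.

\emph{Summation.} For each $j$, take an $r_j$-net of the points of $\cB_j\cap\spt\mu$ at which $j$ is dominant and (a) fails. If $x$ is in the net, then dominance gives $\Theta_j\lesssim_A\Theta_j(x)$ on $B(x,r_j)$. Therefore
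\[
\cN\le C_{A,N}\sum_{j\le j_*}\int g_{j,N}\,d\mu+C_A\sum_{i=i_0}^NA^{-i}(\cN+N\|\mu\|).
\]
Choose $i_0$ large in terms of $A$, absorb, and use \eqref{smooth}.
\end{proof}

\subsection{Completion of the proof}
We fix a large $A$, with $A^c\ge4^{N_0+2}$ in particular, and then we fix $\eps$. Let $I$ and $M$ be large integers. Define
\[
F_{j,i}=\{x\in\spt\mu:B(x,r_{j-i}/100)\subset\cB_{j-i}\},\qquad F_j=\spt\mu\setminus\bigcup_{i=I+1}^{I+M}F_{j,i}.
\]

\subsubsection{The sets $F_j$}
Let $U_i$ be the $r_{j-i}/20$-neighbourhood of $F_j$. For $I<i\le I+M$, take an $r_{j-i}/40$-net of $F_j$. The balls of radius $r_{j-i}/20$ around its points cover $U_{i-1}$, lie in $U_i$, and have overlap bounded in terms of $n$. Lemma \ref{decay} applies to each of them. As $A$ is large,
\[
\int_{U_{i-1}}J(x,r_{j-i+1})\,d\mu\le\frac12\int_{U_i}J(x,r_{j-i})\,d\mu+C\int|b_{r_{j-i+1}}|^2\,d\mu.
\]
We pass from $r_j$ to $r_{j-I}$ by \eqref{mono}, iterate this inequality $M$ times, and sum in $j$. By \eqref{drift},
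\begin{equation}\label{partone}
\sum_{j\le j_*}\int_{F_j}J(x,r_j)\,d\mu\le A^{(2m+2)I}2^{-M}\cJ+C_{I,M}\|V1\|_{L^2(\mu)}^2.
\end{equation}

\subsubsection{The sets $F_{j,i}$}
Cover $F_{j,i}$ by balls $B$ of radius $R=r_{j-i}/256$ centred at an $R$-net, and apply Proposition \ref{local} with $r=r_j$ and $T=A^i/256$. Let $y\in2B$. Then $y\in\cB_{j-i}$. So for $j-i\le l\le j+N_0i$ there is a largest $l'\in[j-i,l]$ with $y\in\cB_{l'}$, and \eqref{slow} gives $\Theta_l(y)\le A^m2^{l-l'}\Theta_{l'}(y)$. Consequently
\[
Z\lesssim4^{(N_0+1)i}\sum_{l=j-i}^{j+N_0i}\int_{2B\cap\cB_l}\Theta_l^2\,d\mu.
\]
We sum over the balls and over $j$, and use $A^c\ge4^{N_0+2}$. This gives
\[
\sum_{j\le j_*}\int_{F_{j,i}}J(x,r_j)\,d\mu\le C4^{-i}i\,(\cN+i\|\mu\|)+C_i\|V1\|_{L^2(\mu)}^2.
\]

Adding these estimates to \eqref{partone} and using Lemma \ref{packing}, we arrive at
\[
\cJ\le\big(A^{(2m+2)I}2^{-M}+C2^{-I}\big)\cJ+C\|\mu\|+C_{I,M}\|V1\|_{L^2(\mu)}^2,
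\]
where $C$ does not depend on $I$ or $M$. Choose $I$, and then $M$, so that the coefficient of $\cJ$ is at most $1/2$. Theorem \ref{main} is proved.

\section{$V$ can be bounded on a measure of infinite energy}

We prove Theorem \ref{example}. Now $n=\lfloor m\rfloor+1$ and $m>\frac34(n+1)$, which forces $n\ge4$. Fix $\gamma$ and $p$ with
\[
\frac{n+1}2<\gamma<\frac{2m}3,\qquad p=n-\gamma\in\Big(1,\frac{n-1}2\Big),
\]
and put $w_\rho(x)=(\rho^2+|x|^2)^{-p/2}$. The lower bound on $\gamma$ allows this weight to have no drift at any scale. The upper bound makes its peak so heavy that, in a Cantor construction, typical points meet infinitely many peaks at a finite total cost.

\subsection{A weight without drift}
Fix a smooth radial $\zeta$ with $1_{B(0,6)}\le\zeta\le1_{B(0,7)}$.

\begin{lem}\label{balanced}
For every $\rho>0$ there is a symmetric function $a^\rho$ such that
\[
1_{\{0<|x-y|<1\}}\le a^\rho(x,y)\le C1_{\{|x-y|<7\}},
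\]
the map $(x,y)\mapsto(x-y)a^\rho(x,y)$ is $C$-Lipschitz, and
\begin{equation}\label{zero}
\int(x-y)a^\rho(x,y)w_\rho(y)\,dy=0,\qquad x\in\R^n.
\end{equation}
The constant $C$ does not depend on $\rho$.
\end{lem}
\begin{proof}
For $z,v\ne0$ let
\[
h(z,v)=|z|^{-2p}\exp\Big(\lambda\frac{(z\cdot v)^2}{|z|^2|v|^2}\Big),\qquad S(z)=\int v\otimes v\,\zeta(v)h(z,v)\,dv.
\]
With $\hat z=z/|z|$, symmetry gives $S(z)=|z|^{-2p}(q_1\,\hat z\otimes\hat z+q_2(I-\hat z\otimes\hat z))$, and so
\[
\operatorname{div}S=\big((n-1-2p)q_1-(n-1)q_2\big)|z|^{-2p-1}\hat z.
\]
As $\lambda$ runs from $0$ to $\infty$, the ratio $q_2/q_1$ goes from $1$ to $0$. Since $0<2p<n-1$, we can fix $\lambda$ so that $\operatorname{div}S=0$, and this holds in the sense of distributions on all of $\R^n$.

Let $\Phi\ge0$ be a radial Schwartz function with integral $1$ and with $\widehat\Phi$ supported in the unit ball, and write $\Phi_D=D^{-n}\Phi(\cdot/D)$. Put $D=C_1\max\{1,\rho\}$, with $C_1$ large. For $|v|\le7$ define $\Phi^v$ by
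\[
\widehat{\Phi^v}(\xi)=\widehat\Phi(D\xi)\,\frac{\xi\cdot v/2}{\sin(\xi\cdot v/2)}.
\]
Then $\Phi^v=\Phi^{-v}$ is real, and $\int_{-1/2}^{1/2}\Phi^v(z+tv)\,dt=\Phi_D(z)$. Rescaling by $D$ shows that
\[
D^2|\Phi^v-\Phi_D|+|\nabla_z\Phi^v|+|\nabla_v\Phi^v|\lesssim D^{-n}(1+|z|/D)^{-n-1}.
\]
For $C_1$ large, the function $H(\cdot,v)=\Phi^v*h(\cdot,v)$ therefore satisfies
\[
H(z,v)\sim(D+|z|)^{-2p},\qquad|\nabla_{z,v}(vH(z,v))|\lesssim(D+|z|)^{-2p}.
\]
For $x\ne y$ define the symmetric function
\[
a_0(x,y)=\frac{\zeta(x-y)H(\frac{x+y}2,x-y)}{w_\rho(x)w_\rho(y)}.
\]
It satisfies \eqref{zero}. Indeed, $H$ is even in $v$, and hence
\begin{align*}
\int v\,\zeta(v)H(x-\tfrac v2,v)\,dv&=-\frac12\int v\,\zeta(v)\big[H(x+\tfrac v2,v)-H(x-\tfrac v2,v)\big]\,dv\\
&=-\frac12\int v\,\zeta(v)\,v\cdot\nabla\big(\Phi_D*h(\cdot,v)\big)(x)\,dv\\
&=-\tfrac12\,\Phi_D*\operatorname{div}S(x)=0.
\end{align*}
As $p>1$, the map $(x-y)a_0$ is Lipschitz uniformly in $\rho$. Moreover,
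\[
a_0(x,y)\sim\zeta(x-y)\min\{1,\rho+|x|\}^p\min\{1,\rho+|y|\}^p.
\]

It remains to restore the lower bound near the origin. Take a smooth radial $\chi$ with $1_{B(0,2)}\le\chi\le1_{B(0,3)}$, and put
\[
a_1(x,y)=\chi(x)\chi(y)(1+c_\rho\,x\cdot y),\qquad c_\rho=\frac{n\int\chi w_\rho\,dy}{\int|y|^2\chi w_\rho\,dy}\sim1.
\]
By radial symmetry $a_1$ also satisfies \eqref{zero}. If $\min\{|x|,|y|\}\le c_0$, where $c_0$ is a small constant, then $a_1\ge\frac12\chi(x)\chi(y)\ge\frac121_{\{|x-y|<1\}}$. For all other pairs with $|x-y|<6$ we have $a_0\gtrsim1$ and $|a_1|\lesssim1$, while $a_1=0$ for $|x-y|\ge6$. So $a^\rho=2a_1+C_2a_0$, set equal to $0$ on the diagonal, works for a large $C_2$.
\end{proof}

\subsection{The measure}
For $i\ge0$ put $\rho_i=(i+1)^{-1/\gamma}$ and $\tau_i=\rho_i^{m-\gamma}$. Because $3\gamma<2m$,
\begin{equation}\label{series}
\sum_i\rho_i^\gamma=\infty,\qquad\sum_i\tau_i^2<\infty.
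\end{equation}
Let $\sigma_i$ be the probability measure proportional to $w_{\rho_i}1_{B(0,1)}\,dx$. The normalising constants are $\sim1$, and
\begin{equation}\label{sigma}
\sigma_i(B(x,u))\lesssim u^n(\rho_i+u)^{-p}\lesssim u^m/\tau_i,\qquad\sigma_i(B(0,\rho_i))\sim\rho_i^\gamma.
\end{equation}

The density of $\sigma_i$ is continuous and positive on the closed unit ball. Hence, for arbitrarily large $N$, there are sets $X\subset B(0,1)$ of $N$ points whose normalised counting measures tend weakly to $\sigma_i$, and whose points are at distance at least $c_iN^{-1/n}$ from each other and from the unit sphere. For instance, cut the ball into small cubes and place a grid of suitable mesh in each. Define $\eps_i$ by $N\tau_{i+1}\eps_i^m=\tau_i$. Then $\eps_i\sim N^{-1/m}$. Since $m<n$, for large $N$ the balls $\overline B(x,\eps_i)$, $x\in X$, lie in the unit ball and are $20\eps_i$-separated. We call them the children of the unit ball at step $i$.

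Let $\nu$ be any probability measure giving mass $1/N$ to each child. Counting points, we find that
\[
\nu(B(x,7u))\lesssim\eps_i^m+C_iu^n,\qquad u\ge\eps_i,
\]
with $C_i$ independent of $N$. Put $\delta=(n-m)/2$, and fix $u_i\in(0,1)$ with $C_iu_i^\delta\le1$. Then
\begin{equation}\label{fine}
u^{-m}\nu(B(x,7u))\lesssim(\eps_i/u)^m+u^\delta,\qquad\eps_i\le u\le u_i.
\end{equation}
Let $a_{i,u}(x,y)=a^{\rho_i/u}(x/u,y/u)$. This function satisfies \eqref{zero} with the weight $w_{\rho_i}$. By weak convergence and equicontinuity, we can fix $N$ so large that for every such $\nu$, all $x$ and all $u\in[u_i,1]$,
\begin{equation}\label{coarse}
\begin{split}
&\nu(B(x,u))\le\sigma_i(B(x,2u))+u^m,\\
&\Big|\int\frac{x-y}{u^{m+1}}\,a_{i,u}(x,y)\,d(\nu-\sigma_i)(y)\Big|\le u^\delta.
\end{split}
\end{equation}
We also require that $\eps_i<u_i$ and that a proportion $\gtrsim\rho_i^\gamma$ of the children lie in $B(0,\rho_i)$.

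Start from the closed unit ball, which is generation $0$. Replace each ball of generation $i$ by the translated and dilated copy of the children at step $i$, and divide its mass equally among them. Let $\mu$ be the limit probability measure. The balls of generation $i$ have a common radius $R_i$ and mass $\tau_iR_i^m$, and they are $20R_i$-separated. The normalised restriction of $\mu$ to any of them is a measure $\nu$ as above. Thus \eqref{sigma}, \eqref{fine} and \eqref{coarse} imply \eqref{power}.

\subsection{The kernel and the boundedness of $V$}
For $t>1$ let $a_t(x,y)=\zeta((x-y)/t)$. Now let $R_{i+1}<t\le R_i$, and write $u=t/R_i$. For each ball $B$ of generation $i$, with centre $z_B$, take $1_B\le\chi_B\le1_{2B}$ with $|\nabla\chi_B|\lesssim1/R_i$. Define
\[
a_t(x,y)=\sum_B\chi_B(x)\chi_B(y)\,a_{i,u}\Big(\frac{x-z_B}{R_i},\frac{y-z_B}{R_i}\Big)+\Big(1-\sum_B\chi_B(x)\chi_B(y)\Big)\zeta\Big(\frac{x-y}t\Big).
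\]
This kernel is elliptic and satisfies Theorem \ref{example}(i). We claim that on $\spt\mu$
\begin{equation}\label{final}
|\theta_t1|\lesssim\tau_i\big((\eps_i/u)^m+u^\delta\big).
\end{equation}
Only the ball $B$ containing the given point contributes. In the coordinates which make $B$ the unit ball,
\[
\theta_t1=\tau_i\int\frac{x-y}{u^{m+1}}\,a_{i,u}(x,y)\,d\nu(y).
\]
For $u\le u_i$ the claim follows from \eqref{fine}. For $u\ge u_i$ we may replace $\nu$ by $\sigma_i$, thanks to \eqref{coarse}. If $|x|\le1-7u$, the integral then vanishes by \eqref{zero}. Otherwise it is $\lesssim u^{-m}\sigma_i(B(x,7u))\lesssim u^{n-m}$, because either $u\sim1$ or $B(x,7u)$ misses $B(0,1/2)$. This proves \eqref{final}.

For $t>1$ we have $|\theta_t1|\lesssim t^{-m}$. By \eqref{final} and \eqref{series},
\[
V1(x)^2\lesssim1+\sum_i\tau_i^2\lesssim1,\qquad x\in\spt\mu.
\]
We now apply the $Tb$ theorem of \cite[Theorem 1.1]{MM}, with $b=1$, to each component of $s_t$. That theorem covers all kernels with
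\[
|s_t(x,y)|\lesssim\frac{t}{(t+|x-y|)^{m+1}},\qquad|s_t(x,y)-s_t(x,z)|\lesssim\frac{|y-z|}{(t+|x-y|)^{m+1}}\quad\text{for }|y-z|<\frac t2.
\]
It says that $V$ is bounded on $L^2(\mu)$ if $\int_Q\int_0^{\ell(Q)}|\theta_t1|^2\,\frac{dt}t\,d\mu\lesssim\mu(3Q)$ for all cubes $Q$. All these conditions hold here, so (ii) is proved.

\subsection{The densities}
For $x\in\spt\mu$, let $B^i(x)$ be the ball of generation $i$ containing $x$. The events $B^{i+1}(x)\subset\rho_iB^i(x)$ are independent under $\mu$ and have probabilities $\gtrsim\rho_i^\gamma$. By \eqref{series} and the Borel--Cantelli lemma, almost every $x$ lies in infinitely many of them. For each such $i$,
\[
\Theta(x,3\rho_iR_i)\gtrsim\tau_i\rho_i^{\gamma-m}=1.
\]
Hence $\Theta^*\sim1$ almost everywhere. If $m\notin\Z$, this already gives $\cE(\mu)=\infty$.

On the other hand, $\Theta(x,R_i)\le\tau_i\to0$ for every $x\in\spt\mu$. Let $m\in\Z$. Since $\mu\ll\mathcal H^m$ by \eqref{power}, the lower density of $\mu$ is positive at $\mu$-almost every point of any $m$-rectifiable set. So every such set is $\mu$-null. Finally, $\cE(\mu)=\infty$ by the theorem of Azzam and Tolsa quoted before Corollary \ref{rect}. This completes the proof of Theorem \ref{example}.

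\begin{thebibliography}{JNRT}
\bibitem[AT]{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015).
\bibitem[B]{B} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).
\bibitem[DT]{DT} D. D\k{a}browski and X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem for Lipschitz harmonic functions}, preprint.
\bibitem[DS]{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque 193 (1991).
\bibitem[DDG]{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. 71 (2018).
\bibitem[Do]{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).
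\bibitem[FS]{FS} E. Fabes and D. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984).
\bibitem[GS]{GiS} D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. 4 (1955/56).
\bibitem[G]{G} D. Girela-Sarri\'on, \emph{Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$}, arXiv:1505.07264.
\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera and X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, arXiv:1602.02821.
\bibitem[JNT]{JNT} B. Jaye, F. Nazarov and X. Tolsa, \emph{The measures with an associated square function operator bounded in $L^2$}, arXiv:1612.04754.
\bibitem[JW]{JW} B. Jaye and T. Wang, \emph{The usual square function on weakly flat sets}, arXiv:2606.24461.
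\bibitem[MM]{MM} H. Martikainen and M. Mourgoglou, \emph{Square functions with general measures}, arXiv:1212.3684.
\bibitem[MMO]{MMO} H. Martikainen, M. Mourgoglou and T. Orponen, \emph{Square functions with general measures II}, arXiv:1305.6865.
\bibitem[MPV]{MPV} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. 578 (2005).
\bibitem[MP]{MP} P. Mattila and D. Preiss, \emph{Rectifiable measures in $\R^n$ and existence of principal values for singular integrals}, J. London Math. Soc. 52 (1995).
\bibitem[MV1]{MV1} S. Mayboroda and A. Volberg, \emph{Boundedness of the square function and rectifiability}, C. R. Math. Acad. Sci. Paris 347 (2009).
\bibitem[MV2]{MV2} S. Mayboroda and A. Volberg, \emph{Finite square function implies integer dimension}, C. R. Math. Acad. Sci. Paris 347 (2009).
\bibitem[O]{OAI} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint (2026), github.com/openai/math.
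\bibitem[Se]{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\end{thebibliography}

\end{document}
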